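\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\PLP}{\mathtt{(PolyLP)}}
\newcommand{\PLPp}{\mathtt{(PolyLP')}}

\title{Better Rounding and Larger Integrality Gaps for\\ Finite-Horizon Markovian Bandits with Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite-horizon bandits whose arms are Markov decision processes with multi-period actions, and may be paused and resumed. Ma obtained a $\frac1{12}$-approximation relative to a time-indexed linear program, and a $\frac4{27}$-approximation when every action takes one step. He conjectured that the right ratio for this program is $\frac12$. We improve both guarantees to $\frac1{2e}>0.1839$ with a single algorithm. We also disprove the conjecture: the ratio is below $0.388$ for ordinary Markov chains, and below $0.336$ once transitions may take several steps. Without preemption, we replace Ma's randomized $(\frac12-\varepsilon)$-approximation by a deterministic $\frac12$-approximation, which is best possible for the corresponding program.
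\end{abstract}

\section{Introduction.}

A controller has $B$ time steps to divide among $n$ independent arms. Each arm is a known stochastic system that moves, and possibly pays, only when it is played. The goal is to maximize the expected total payment. We make no martingale assumption on the rewards, so an arm may pay only at the end of a long and unlikely sequence of transitions.

\subsection{Markovian Bandits and MAB superprocess.}

When the arms are Markov chains, this is the \emph{Markovian Bandits} problem of Gupta, Krishnaswamy, Molinaro and Ravi \cite{GKMR11}, who gave a $\frac1{48}$-approximation. Ma \cite{Ma18} introduced the more general \emph{MAB superprocess with multi-period actions}. Here the controller chooses an action at each play, and an action may occupy a random number of steps during which it cannot be interrupted. The model contains correlated stochastic knapsack and several budgeted learning problems.

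The problem has two variants, according to whether \emph{preemption} (pausing an arm and resuming it later) is permitted. Without preemption, Ma obtains $\frac12-\varepsilon$ of the value of a time-indexed LP, and shows that this LP allows no more than $\frac12$. With preemption he obtains $\frac1{12}$, or $\frac4{27}$ for unit-time actions. In his concluding section he conjectures that $\frac12$ is the correct gap of the LP in the preemptive case too, and that a $(\frac12-\varepsilon)$-approximation exists.

\subsection{Outline of results.}

We prove the following; see also Table~\ref{tab}.
\begin{itemize}
\item A $\frac1{2e}$-approximation for the full model with preemption [sect.~\ref{sec:alg}].
\item Two families of instances that refute the conjectured gap of $\frac12$ [sect.~\ref{sec:gap}].
\item A deterministic $\frac12$-approximation without preemption [sect.~\ref{sec:np}].
\end{itemize}
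We do not determine the exact gap with preemption. Our counterexamples concern the LP, and do not exclude a $(\frac12-\varepsilon)$-approximation measured against the optimal policy.

\begin{table}[ht]
\centering
\caption{Ratios relative to the time-indexed LPs.\label{tab}}
\medskip
\begin{tabular}{|l||c|c||c|c|}
\hline
& \multicolumn{2}{c||}{Guarantee} & \multicolumn{2}{c|}{Upper bound}\\
Problem & \cite{Ma18} & Here & \cite{Ma18} & Here\\
\hline
Preemption, unit-time actions & $4/27\approx0.148$ & $1/(2e)\approx0.184$ & $1/2$ & $0.388$\\
Preemption, multi-period actions & $1/12\approx0.083$ & $1/(2e)\approx0.184$ & $1/2$ & $0.336$\\
No preemption & $1/2-\varepsilon$ & $1/2$ & $1/2$ & --\\
\hline
\end{tabular}
\end{table}

\subsection{Sketch of techniques.}

An LP solution gives each arm a random schedule of its own. We order plays by the delay they can tolerate from other arms, which we call their \emph{level}. A multi-period action has a single level, so it costs nothing extra.

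At each level, the LP constraints divide the competing work into two parts: unusually long runs, and a remainder whose expected length is at most the tolerated delay. Measured suitably, the two parts have total weight at most $2$. Suppose each arm is kept with probability $q$. If every arm has tiny weight, a play succeeds with probability about $qe^{-2q}$. If two arms carry all the weight, the probability falls to $q(1-q)^2\le\frac4{27}$.

We remove this second case by letting a heavy arm sleep through the levels at which it is heavy, and catch up afterwards. What the arm loses by sleeping is exactly what it gains from not having to compete with itself. The remainder is then controlled by Samuels' inequality.

The counterexamples exploit the fact that the LP can hide a short prefix of one arm inside a long run of another, which a real policy cannot do.

\subsection{Related work.}

To our knowledge, the bounds of \cite{Ma18} are the best previously known for these problems. Guha \cite{Guh26} recently showed that Ma's rounding cannot exceed $\frac4{27}$, whatever its sampling probability, so a different algorithm is needed. The same paper gives a $\frac12(1-e^{-2})$-approximation for budgeted learning with martingale payoffs, improving on \cite{GM13}; that result does not cover general rewards. It also contains gap examples for LPs without time indices, built from many arms that each succeed with small probability. Our examples use the same ingredient.

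Several of our tools have precedents. Truncated sizes come from Dean, Goemans and Vondr\'ak \cite{DGV08}. Ordering by level extends the ordering by start time used for knapsack in \cite{GKMR11}. Thinning heavy elements so that they behave like Poisson variables is a familiar device in contention resolution \cite{CVZ14}; we need a version in which an arm's weight changes over time. Ma used Samuels' conjecture \cite{Sam66} for three variables. We use the general case, proved by Ling \cite{Lin26} and refined by Han and Nie \cite{HN26}. Our non-preemptive algorithm follows the pattern of the two-phase interval scheduling algorithms of \cite{BBF+01,BD00} and the linear value functions of \cite{RST20}.

\section{Model.}

\subsection{Problem statement.}

We use the normal form of \cite[sect.~2]{Ma18}. Arm $i\in[n]$ has a finite node set $\cS_i$ and starts at its root $\rho_i$. Playing action $a$ on node $u$ takes one step, pays $r^a_u\ge0$, and moves the arm to $v$ with probability $p^a_{u,v}$. The nodes are layered by depth $0,\dots,B$, and each play increases the depth by one.

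A set $\cB$ of non-root nodes, the \emph{bridge nodes}, encodes the multi-period actions. An arm that lands on a bridge node must be played in the next step, with a default action $\alpha$. Otherwise a policy may play any one arm, or none, in each of the $B$ steps. In the variant without preemption, an arm that has been started and is then left unplayed for a step can never be played again. We write $\OPT$ for the largest expected reward of a policy.

\subsection{LP relaxations.}

Ma's program $\PLP$ maximizes $\sum_{u,a,t}r^a_ux^a_{u,t}$ over $x\ge0$ subject to
\begin{align}
\textstyle\sum_{u,a}x^a_{u,t}&\le1 && t\in[B],\label{cap}\\
\textstyle\sum_a x^a_{u,t}&\le s_{u,t} && \text{all }u,\ t\in[B],\nonumber\\
x^\alpha_{u,t}&=s_{u,t} && u\in\cB,\ t\in[B],\nonumber\\
s_{u,t}&=\textstyle s_{u,t-1}-\sum_ax^a_{u,t-1}+\sum_{v,a}x^a_{v,t-1}p^a_{v,u} && \text{all }u,\ t>1,\label{flow}
\end{align}
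where $s_{u,1}$ is $1$ for roots and $0$ otherwise. The program $\PLPp$ for the non-preemptive variant is the same, except that the first two terms on the right of \eqref{flow} are deleted when $u$ is not a root. Each program bounds $\OPT$ from above in its variant \cite{Ma18}. We write $\LP$ for the optimal value of the relevant program.

All constraints but \eqref{cap} describe a single arm in isolation. So any collection of randomized single-arm policies gives a feasible solution, provided the expected number of plays at each time is at most one.

\subsection{Main results.}

\begin{theorem}\label{thm:main}
Given a feasible solution of $\PLP$, there is a randomized polynomial-time policy that, for every node $u$ and action $a$, plays $a$ on $u$ within the horizon with probability at least $\frac1{2e}\sum_tx^a_{u,t}$. In particular, MAB superprocess with multi-period actions and preemption has a $\PLP$-relative $\frac1{2e}$-approximation.
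\end{theorem}

\begin{theorem}\label{thm:gap}
Let $\gamma=1-\frac1e$ and $\varepsilon>0$. With preemption allowed:
\begin{enumerate}
\item[(a)] some instance with one action and no bridge nodes has $\OPT\le(\frac{\gamma}{1+\gamma}+\varepsilon)\LP$, where $\frac\gamma{1+\gamma}=0.3873\ldots$;
\item[(b)] some instance with one action and with bridge nodes has $\OPT\le(\gamma e^{-\gamma}+\varepsilon)\LP$, where $\gamma e^{-\gamma}=0.3359\ldots$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:np}
Without preemption, there is a deterministic polynomial-time policy whose expected reward is at least half the value of $\PLPp$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:alg}

\subsection{Virtual schedules.}

Fix a feasible solution of $\PLP$, and imagine running each arm alone, independently of the others. At time $t\le B$, an arm on node $u$ plays $a$ with probability $x^a_{u,t}/s_{u,t}$, and otherwise rests. After time $B$, it is played only for as long as it stands on a bridge node of depth less than $B$. We call the resulting sequence of plays its \emph{virtual schedule}. The plays after time $B$ earn nothing, but we must account for them: a real policy that starts a long action early still has to finish it.

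By induction using \eqref{flow}, action $a$ is played on $u$ at virtual time $t\le B$ with probability $x^a_{u,t}$. An arm played at a time $t>B$ was also played at time $t-1$. Together with \eqref{cap}, this gives
\begin{equation}\label{load}
\E[\text{number of arms played at virtual time }t]\le1\qquad\text{for every }t\ge1.
\end{equation}

If an arm's $k$th play has virtual time $\tau_k$, define its \emph{level} to be $\tau_k-k+1$. Levels lie in $[B]$ and never decrease along a schedule. A play on a bridge node has the same level as the play before it. Let $N_i(\sigma)$ be the number of plays of arm $i$ with level at most $\sigma$. These plays form an initial segment of its schedule.

\begin{lemma}\label{lem:cap}
For all integers $\sigma,\ell\ge1$, we have $\sum_i\E\min\{N_i(\sigma),\ell\}\le\sigma+\ell-1$.
\end{lemma}
\begin{proof}
If $k\le\min\{N_i(\sigma),\ell\}$, then the $k$th play of arm $i$ has virtual time at most $\sigma+\ell-1$. Sum \eqref{load} over these times.
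\end{proof}

\subsection{Weights.}

We now separate the long runs from the rest. The cutoff is fractional, in order to break ties. For real $L\ge1$ and integer $N\ge0$, let
\[
\kappa(L,N)=\min\{1,(N+1-L)^+\},\qquad K_\sigma(L)=\sum_i\E\,\kappa(L,N_i(\sigma)).
\]
The function $K_\sigma$ is continuous and non-increasing. Let $L_\sigma$ be the least $L\in[1,\sigma]$ with $K_\sigma(L)\le1$, and let $L_\sigma=\sigma$ if there is none. Put
\[
\kappa_\sigma(N)=\kappa(L_\sigma,N),\qquad g_\sigma(N)=\kappa_\sigma(N)+(1-\kappa_\sigma(N))\frac N\sigma .
\]
The \emph{weight} of arm $i$ at level $\sigma$ is $\mu_i(\sigma)=\E g_\sigma(N_i(\sigma))$. It splits as $\mu_i(\sigma)=\lambda_i(\sigma)+\nu_i(\sigma)$, where $\lambda_i(\sigma)=\E\kappa_\sigma(N_i(\sigma))$ is the contribution of the long runs.

All of these numbers can be computed in polynomial time. Indeed, $\Pr[N_i(\sigma)\ge k]$ is the probability that the $k$th play occurs by virtual time $\sigma+k-1$, and $K_\sigma$ is linear between consecutive integers.

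\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] $g_\sigma(N)$ lies in $[0,1]$, vanishes at $N=0$, is non-decreasing in $N$, and is non-increasing in $\sigma$.
\item[(ii)] For every $\sigma$, we have $\sum_i\nu_i(\sigma)\le1$ and $\sum_i\mu_i(\sigma)\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $K_{\sigma+1}\ge K_\sigma$, we have $L_{\sigma+1}\ge L_\sigma$. Hence $\kappa_\sigma(N)$ is non-increasing in $\sigma$, and it is non-decreasing in $N$. As $\kappa_\sigma(N)=1$ for $N\ge\sigma$,
\[
1-g_\sigma(N)=(1-\kappa_\sigma(N))\,(1-N/\sigma)^+ .
\]
All four claims follow, using $\kappa_\sigma(0)=0$.

(ii) Write $\lambda=\sum_i\lambda_i(\sigma)=K_\sigma(L_\sigma)$, $\nu=\sum_i\nu_i(\sigma)$ and $\ell=\lfloor L_\sigma\rfloor$. We have $\kappa_\sigma(N)=1$ for $N>\ell$ and $\kappa_\sigma(N)=0$ for $N<\ell$. Therefore $\min\{N,\ell\}=\kappa_\sigma(N)\ell+(1-\kappa_\sigma(N))N$ for every $N$, and Lemma~\ref{lem:cap} gives
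\begin{equation}\label{split}
\ell\lambda+\sigma\nu\le\sigma+\ell .
\end{equation}
If $\lambda<1$, then $L_\sigma=1$ by continuity and minimality, so $\nu=0$. If $\lambda=1$, then \eqref{split} gives $\nu\le1$. If $\lambda>1$, then $\ell=L_\sigma=\sigma$, and \eqref{split} gives $\lambda+\nu\le2$. In each case both bounds hold.
\end{proof}

\subsection{Description of algorithm.}

\begin{enumerate}
\item Draw $\theta_1,\dots,\theta_n$ independently and uniformly from $[0,1]$. Arm $i$ is \emph{awake} at level $\sigma$ if
\[
\theta_i\le\tfrac12e^{-\mu_i(\sigma)/2}.
\]
\item For rounds $\sigma=1,\dots,B$, and within each round for $i=1,\dots,n$: if arm $i$ is awake at level $\sigma$, make all the plays of its virtual schedule that have level at most $\sigma$ and have not yet been made.
\item Stop when the $B$ time steps are used up.
\end{enumerate}

The virtual schedules are generated as we go, using the real transitions. The time and action of an arm's next virtual play depend only on its current node, its previous virtual time and private coins, so they can be sampled before the play is made. The policy never leaves an arm on a bridge node, because the next play would have the same level. The comparisons in Step~1 can be made exactly, in expected polynomial time, by generating $\theta_i$ bit by bit.

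\subsection{Analysis of algorithm.}

For the analysis we ignore Step~3, and count only the plays made by time $B$. Let $X_j(\sigma)$ be the number of plays made on arm $j$ in rounds $1,\dots,\sigma$. It depends only on $\theta_j$ and the virtual schedule of arm $j$, so these variables are independent across arms.

The next lemma explains the choice of threshold. It holds even though an arm may have done a great deal of work in earlier rounds, when its weight was small.

\begin{lemma}\label{lem:poisson}
$\E\,g_\sigma(X_j(\sigma))\le1-e^{-\mu_j(\sigma)/2}$.
\end{lemma}
\begin{proof}
Let $h(\theta)=\E[g_\sigma(X_j(\sigma))\mid\theta_j=\theta]$. If arm $j$ is awake at no level up to $\sigma$, then $h(\theta)=0$. Otherwise let $\sigma'\le\sigma$ be the last level at which it is awake. This level is determined by $\theta$, and $X_j(\sigma)=N_j(\sigma')$. By Lemma~\ref{lem:weights}(i),
\[
g_\sigma(N_j(\sigma'))\le g_\sigma(N_j(\sigma))\qquad\text{and}\qquad g_\sigma(N_j(\sigma'))\le g_{\sigma'}(N_j(\sigma')).
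\]
Hence $h(\theta)\le\min\{\mu_j(\sigma),\mu_j(\sigma')\}$. For $y\ge0$, the inequality $h(\theta)>y$ thus forces both $y<\mu_j(\sigma)$ and $\theta\le\frac12e^{-\mu_j(\sigma')/2}\le\frac12e^{-y/2}$. Consequently
\[
\E h(\theta_j)=\int_0^\infty\Pr[h(\theta_j)>y]\,dy\le\int_0^{\mu_j(\sigma)}\tfrac12e^{-y/2}\,dy=1-e^{-\mu_j(\sigma)/2}.\qedhere
\]
\end{proof}

We also need a tail bound. It is derived from Samuels' inequality in the Appendix.

\begin{lemma}\label{lem:tail}
Let $Y_j$ be finitely many independent non-negative random variables with means $m_j<1$. If $\sum_j\frac{m_j}{1-m_j}\le\frac78$, then $\Pr[\sum_jY_j<1]\ge\prod_j(1-m_j)$.
\end{lemma}

\begin{lemma}\label{lem:free}
For every level $\sigma$ and arm $i$,
\[
\Pr\Big[\sum_{j\ne i}X_j(\sigma)<\sigma\Big]\ge\exp\Big(-\frac12\sum_{j\ne i}\mu_j(\sigma)\Big).
\]
\end{lemma}
\begin{proof}
We drop the argument $\sigma$ from $X_j,\mu_j,\lambda_j,\nu_j$. Using independent coins, \emph{flag} each arm $j\neq i$ with probability $\kappa_\sigma(X_j)$. Define
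\[
b_j=\E\kappa_\sigma(X_j),\qquad c_j=\E[(1-\kappa_\sigma(X_j))X_j]/\sigma .
\]
Lemma~\ref{lem:poisson} says that
\begin{equation}\label{bc}
1-b_j-c_j\ge e^{-\mu_j/2}.
\end{equation}
No arm is flagged with probability $\prod_{j\ne i}(1-b_j)$. Conditioned on this event, the variables $Y_j=X_j/\sigma$ remain independent, and have means $m_j=c_j/(1-b_j)<1$.

We check the hypothesis of Lemma~\ref{lem:tail}. With probability $\frac12e^{-\mu_j/2}$, arm $j$ is awake at level $\sigma$, and then $X_j=N_j(\sigma)$. So $b_j\ge\frac12e^{-\mu_j/2}\lambda_j$. Using \eqref{bc} twice,
\[
\frac{m_j}{1-m_j}=\frac{c_j}{1-b_j-c_j}\le e^{\mu_j/2}\big(1-e^{-\mu_j/2}-b_j\big)\le e^{\mu_j/2}-1-\frac{\lambda_j}2
=\frac{\nu_j}2+\Big(e^{\mu_j/2}-1-\frac{\mu_j}2\Big).
\]
Since $\mu_j\in[0,1]$, convexity bounds the last bracket by $(\sqrt e-\frac32)\mu_j\le0.15\mu_j$. By Lemma~\ref{lem:weights}(ii),
\[
\sum_{j\ne i}\frac{m_j}{1-m_j}\le0.5+0.3<\frac78 .
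\]
Lemma~\ref{lem:tail} therefore applies, and
\[
\Pr\Big[\sum_{j\ne i}X_j<\sigma\Big]\ge\prod_{j\ne i}(1-b_j)(1-m_j)=\prod_{j\ne i}(1-b_j-c_j)\ge\prod_{j\ne i}e^{-\mu_j/2}.\qedhere
\]
\end{proof}

To finish the proof, condition on the whole virtual schedule of arm $i$. Consider its $k$th play, with virtual time $\tau_k\le B$ and level $\sigma=\tau_k-k+1$. Suppose that arm $i$ is awake at level $\sigma$, and that $\sum_{j\ne i}X_j(\sigma)<\sigma$. Then the play is made in round $\sigma$, after $k-1$ plays of arm $i$ and at most $\sigma-1$ plays of other arms. It therefore happens by time $\sigma-1+k=\tau_k\le B$.

These two events are independent of each other and of the schedule of arm $i$. By Lemmas~\ref{lem:free} and~\ref{lem:weights}(ii), both occur with probability at least
\[
\frac12e^{-\mu_i(\sigma)/2}\exp\Big(-\frac12\sum_{j\ne i}\mu_j(\sigma)\Big)=\frac12\exp\Big(-\frac12\sum_{j}\mu_j(\sigma)\Big)\ge\frac1{2e}.
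\]
A schedule plays each node at most once, and it plays $a$ on $u$ by virtual time $B$ with probability $\sum_tx^a_{u,t}$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:gap}.}\label{sec:gap}

Let $n$ be large, and put $\beta=1-\frac1n$ and $\gamma_n=1-\beta^n$, so that $\gamma_n\to\gamma$. In both constructions there is a single action, and every play not described pays nothing. To bound $\OPT$, it suffices to consider deterministic policies.

\subsection{Construction for Markovian Bandits.}

Let $H=n^2$ and $B=2H$. There are $n+1$ arms.
\begin{itemize}
\item The \emph{urgent} arm moves deterministically until its $H$th play. With probability $\frac1n$, that play leads to a path of $H$ further plays, the last of which pays $\gamma n$.
\item Each of $n$ \emph{lottery} arms is \emph{good} with probability $\frac1n$, as its first play reveals. A good arm continues along a path of $H$ further plays, the last of which pays $1$.
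\end{itemize}

For the LP, use each arm with probability $\beta$. Play the urgent arm without pause from time $1$, stopping if its $H$th play fails. Test each lottery arm at a uniformly random time in $[H]$, and if it is good, finish it during $(H,2H]$. The expected number of plays is at most $\beta+n/H=1$ at each time up to $H$, and at most $\beta(\frac1n+1)\le1$ afterwards. Hence $\LP\ge\beta(\gamma+1)$.

Now consider a deterministic policy. Nothing random happens while it makes the first $H-1$ plays of the urgent arm, so one of the following holds with certainty.
\begin{itemize}
\item It spends the first $H$ steps on the urgent arm. Then no lottery arm can receive the $H+1$ plays it needs, and the expected reward is at most $\gamma$.
\item It does not. Then the urgent arm, which needs all $B$ steps, never pays. At most one lottery arm can be finished, so the expected reward is at most the probability $\gamma_n$ that some lottery arm is good.
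\end{itemize}
Thus $\OPT\le\max\{\gamma,\gamma_n\}$. Letting $n\to\infty$ proves part (a).

\subsection{Construction with multi-period actions.}

We replace the urgent arm by many arms. Each must take a risk at the outset, and can then earn rewards at many different deadlines. Let $T_0=0$, and for $k\in[n]$ let
\[
d_k=T_{k-1}+2,\qquad T_k=T_{k-1}+n^2d_k .
\]
Put $T=T_n$, $d=T+1$, $H=T+n^2d$, $B=2H+T$ and $c=\frac1\gamma-1<1$. There are $2n$ arms.
\begin{itemize}
\item There are $n$ \emph{risky} arms. With probability $\frac1n$, the first play of such an arm \emph{stalls}: it takes $H$ uninterruptible steps, after which the arm is worthless. Otherwise it takes one step, and the arm proceeds along a main path. Its $d_k$th play is \emph{checkpoint $k$}. At checkpoint $k$ the arm \emph{branches} with probability $n^{-3}$, onto a side path of $B-T_k$ plays, the last of which pays $n$. Otherwise it stays on the main path.
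\item There are $n$ \emph{lottery} arms. Each moves deterministically until its $d$th play, which reveals it to be good with probability $\frac1n$. A good arm continues along a path of $H$ further plays, the last of which pays $c$.
\end{itemize}

\paragraph{The LP value.} Use each arm with probability $1-\frac2n$. Divide $(T_{k-1},T_k]$ into $n^2$ blocks of length $d_k$. For each $k$, a risky arm still on its main path picks a uniformly random block, and there makes the plays that take it through checkpoint $k$. If it branches, it follows the side path at once and finishes by time $B$. A lottery arm makes its first $d$ plays in a uniformly random one of the $n^2$ blocks of length $d$ in $(T,H]$. If it is good, it finishes during $(H+T,B]$.

At any time, the plays in blocks contribute at most $\frac1n$ to the expected number of plays, and side paths contribute at most $n^2\cdot n^{-3}=\frac1n$. Stalls contribute at most $1-\frac2n$, and are over by time $H+T$. The final paths of lottery arms contribute at most $1-\frac2n$, and begin after time $H+T$. So the solution is feasible.

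Each of the $n^2$ checkpoints is reached with probability $1-o(1)$, uniformly, and is worth $n^{-2}$. Hence $\LP\ge(1-o(1))(1+c)=(1-o(1))/\gamma$.

\paragraph{The optimal policy.} Every reward needs more than $B-H$ plays on its own arm. So at most one reward is earned, and none can be earned after a stall. A branch at checkpoint $k$ can lead to a reward only if that checkpoint is played by time $T_k$. Call such a play \emph{timely}.

Fix a deterministic policy. Its \emph{main line} is its behaviour in the first $T$ steps when no stall or branch occurs. This is a fixed sequence of plays, because lottery arms reveal nothing during these steps. Let $Q_k$ be the number of risky arms that the main line starts by time $T_k$, and put $y_k=Q_{k-1}/n$.

The main line has at most $Q_k$ timely plays of checkpoint $k$. The $j$th of them comes after at least $j$ risky arms have been started. It also comes after time $T_{k-1}$, since $d_k>T_{k-1}$. So the run follows the main line up to this play with probability at most $\beta^{\max\{j,Q_{k-1}\}}$.

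A side path can pay only if the first departure from the main line is a timely branch, or if at least two branches occur. The latter has probability at most $(n^2\cdot n^{-3})^2=n^{-2}$. The expected reward from side paths is therefore at most
\[
\frac1{n^2}\sum_{k=1}^n\Big(Q_{k-1}\beta^{Q_{k-1}}+\sum_{Q_{k-1}<j\le Q_k}\beta^j\Big)+\frac1n\ \le\ \frac1n\sum_{k=1}^ny_ke^{-y_k}+\frac2n,
\]
where we used $\sum_{j\ge1}\beta^j\le n$.

A lottery arm can pay in only two ways. Either a branch occurs, which has probability at most $\frac1n$, or the run follows the whole main line and some lottery arm is good. The last two events are independent, so the expected lottery reward is at most $c\gamma_ne^{-Q_n/n}+\frac1n$.

Since $y_k\le Q_n/n$ for all $k$, and $z\le e^{z-1}$ for all real $z$, we obtain
\[
\OPT\le\frac1n\sum_{k=1}^n(y_k+c\gamma_n)e^{-y_k}+\frac3n\le e^{c\gamma_n-1}+\frac3n .
\]
The right side tends to $e^{c\gamma-1}=e^{-\gamma}$. Dividing by the bound on $\LP$ proves part (b).

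\section{Proof of Theorem~\ref{thm:np}.}\label{sec:np}

A \emph{run} of arm $i$ from time $t$ is a single-arm policy that starts the arm at time $t$ and plays it without pause. It stops on a non-bridge node of its choice, or when the horizon ends. Write $R$ for its reward and $S\in[1,B+1-t]$ for its number of plays.

\subsection{Description of algorithm.}

We maintain numbers $v_1,\dots,v_n$, initially $0$, and set $v_k(B+1)=0$ for all $k$. For $t=B,\dots,1$, do the following.
\begin{enumerate}
\item For $i=n,\dots,1$, compute
\begin{equation}\label{surplus}
G_{i,t}=\max\ \E\Big[R-\sum_{k\ne i}\big(v_k-v_k(t+S)\big)\Big]
\end{equation}
over all runs of arm $i$ from time $t$. This is a single-arm dynamic program. If $G_{i,t}>v_i$, then \emph{mark} the pair $(t,i)$, store a deterministic maximizing run, and set $v_i=G_{i,t}$.
\item Record $v_k(t)=v_k$ for all $k$.
\end{enumerate}
Whenever no run is in progress at time $t$, the policy scans $i=1,\dots,n$. It starts the stored run of the first unused arm for which $(t,i)$ is marked. If there is none, it waits one step.

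\subsection{Analysis of algorithm.}

Let $F(t)=\sum_kv_k(t)$. The numbers $v_k$ only increase during the computation. So each difference in \eqref{surplus} is non-negative, and $F$ is non-increasing in $t$.

Suppose the scan is at $(t,i)$ and $U$ is the set of unused arms. We claim that the expected remaining reward is at least $\sum_{k\in U}v_k$, with the values taken just after $(t,i)$ was processed. We use induction in the order of the computation. If $(t,i)$ is unmarked or $i\notin U$, the scan moves on and the sum is unchanged. Otherwise, the expected remaining reward is at least
\[
\E\Big[R+\sum_{k\in U\setminus\{i\}}v_k(t+S)\Big]\ge G_{i,t}+\sum_{k\in U\setminus\{i\}}v_k=\sum_{k\in U}v_k .
\]
This proves the claim, so the policy earns at least $F(1)$.

Now take an optimal solution of $\PLPp$. It starts arm $i$ at time $t$ with probability $x_{i,t}=\sum_ax^a_{\rho_i,t}$, where $\sum_tx_{i,t}\le1$. Given this start, it prescribes a randomized run $(R_{i,t},S_{i,t})$. The first action is $a$ with probability $x^a_{\rho_i,t}/x_{i,t}$. On a later node $u$ at time $t'$, the run plays $a$ with probability $x^a_{u,t'}/s_{u,t'}$, and otherwise stops. By induction on depth, these runs reproduce the solution. Thus $\LP=\sum_{i,t}x_{i,t}\E R_{i,t}$, and \eqref{cap} reads
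\[
\sum_{i,t}x_{i,t}\Pr[t\le\tau<t+S_{i,t}]\le1\qquad\text{for all }\tau\in[B].
\]
By \eqref{surplus} and $G_{i,t}\le v_i(1)$, we have $\E R_{i,t}\le v_i(1)+\E[F(t)-F(t+S_{i,t})]$. Therefore
\[
\LP\le\sum_iv_i(1)+\sum_{\tau=1}^B\big(F(\tau)-F(\tau+1)\big)\sum_{i,t}x_{i,t}\Pr[t\le\tau<t+S_{i,t}]\le2F(1).
\]
This proves Theorem~\ref{thm:np}.

\section{Conclusion and open questions.}

Preemption makes the time-indexed LP strictly weaker. Without it, the worst-case ratio of $\OPT$ to $\LP$ is exactly $\frac12$. With it, the ratio lies between $\frac1{2e}$ and $0.388$ for unit-time actions, and between $\frac1{2e}$ and $0.336$ for multi-period actions.

The exact values remain open. Our policy never looks at how much time has actually been spent, and we expect that a policy which does could do better. The difficulty is that an arm's own earlier plays then influence which other arms are admitted, and the independence used in Section~\ref{sec:alg} is lost. It is also open whether $\frac12-\varepsilon$ of $\OPT$ can be obtained with preemption. By Theorem~\ref{thm:gap}, such a result would need a stronger upper bound than $\PLP$.

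\section{Appendix: Proof of Lemma~\ref{lem:tail}.}

We use the following theorem, conjectured in \cite{Sam66}.

\begin{theorem}[Ling \cite{Lin26}; see also \cite{HN26}]\label{thm:samuels}
Let $Y_1,\dots,Y_r$ be independent non-negative random variables with means $m_1\le\dots\le m_r$, where $\sum_jm_j<1$. Then
\[
\Pr\Big[\sum_{j=1}^rY_j<1\Big]\ge\min_{0\le k<r}\ \prod_{j>k}\Big(1-\frac{m_j}{1-m_1-\dots-m_k}\Big).
\]
\end{theorem}

Under the hypothesis of Lemma~\ref{lem:tail} we have $\sum_jm_j\le\frac78$, so the theorem applies once the means are sorted. It remains to show that every term in the minimum is at least $\prod_j(1-m_j)$.

Fix $k$, and let $\delta=m_1+\dots+m_k$ and $W=\sum_{j>k}\frac{m_j}{1-m_j}$. Then
\[
W\le\frac78-\delta\le(1-\delta)\Big(1-\frac\delta2\Big),
\]
because the last two expressions differ by $\frac12(\delta-\frac12)^2$. For $j>k$,
\[
1-\frac{m_j}{1-\delta}=(1-m_j)\Big(1-\frac\delta{1-\delta}\cdot\frac{m_j}{1-m_j}\Big),
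\]
and the last factor lies in $[0,1]$ since $\delta+m_j<1$. The product of these last factors over $j>k$ is at least
\[
1-\frac{\delta W}{1-\delta}\ \ge\ 1-\delta+\frac{\delta^2}2\ \ge\ e^{-\delta}\ \ge\ \prod_{j\le k}(1-m_j).
\]
Multiplying by $\prod_{j>k}(1-m_j)$ completes the proof. \qed

\end{document}
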